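# Complexity Dichotomies for Semilinear Target Sets in Automata with Many Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a Presburger formula $\varphi(t,x)$. Given a counter automaton with binary updates and a parameter vector $t$, is some $x$ with $\varphi(t,x)$ reachable? For a single counter, Shakiba, Sinclair-Banks, and Zetzsche proved that this problem is always in $\mathsf{AC}^1$ or $\mathsf{NP}$-complete. They left higher dimensions open, even for a concrete cone in the plane.

We prove the dichotomy in every dimension. It holds for any fixed combination of integer counters, natural (non-decreasing) counters, and at most one VASS counter, and a single decidable density condition describes the border. With two VASS counters, every non-empty target is $\mathsf{PSPACE}$-hard, so this identifies all tractable cases unless $\mathsf P=\mathsf{NP}$. Each non-empty tractable case is either $\mathsf{NL}$-complete or at least as hard as shortest paths with binary lengths. Finally, for VASS whose number of counters is part of the input, we show that every non-empty target is $\mathsf{EXPSPACE}$-complete or Ackermann-complete.

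## I. Introduction

**Semilinear target sets.** Coverability asks for a reachable $x\ge t$, and reachability asks for $x=t$. To explain why the two often differ in complexity, Shakiba, Sinclair-Banks, and Zetzsche [20] replaced these relations by an arbitrary fixed semilinear relation $S$. They classified all $S$ for automata with one counter under three semantics: integer, natural (as in Parikh automata), and VASS. Each semantics has its own criterion separating $\mathsf{AC}^1$ from $\mathsf{NP}$-completeness.

**What happens with more counters?** The upper bounds in [20] use decompositions of the target into intervals, which have no evident analogue in the plane. The conclusion of [20] asks for dichotomies in higher dimension. It singles out the target $x_1\le x_2\le 2x_1$ with two natural counters, for which polynomial-time solvability was unknown.

Later work has clarified ordinary reachability. It is $\mathsf{NP}$-complete for one VASS counter together with integer counters [2], and $\mathsf{PSPACE}$-complete for three VASS counters [4], [21]. We know of no earlier classification of target sets beyond one counter.

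**Our contributions.** We prove three decidable classifications.

1. With any fixed number of integer and natural counters and at most one VASS counter, the problem is in $\mathsf{AC}^1$ if $S$ has positive density along lines, and $\mathsf{NP}$-complete otherwise. This contains the three dichotomies of [20], and it places the cone above in $\mathsf{AC}^1$.
2. A one-sided version of the density separates $\mathsf{NL}$-complete cases from cases that are hard for shortest paths.
3. For VASS with arbitrarily many counters, of which $S$ inspects a fixed number, the problem is Ackermann-complete if some non-negative ray leaves $S$ for good. For all other non-empty $S$, it is $\mathsf{EXPSPACE}$-complete.

**Key ingredients.** The main step shows that, for a target of positive density, any set of $\ell$-bit path effects can be replaced by a subset of size polynomial in $\ell$. We round the linear forms defining $S$ at all combinations of scales and apply a theorem of Bárány and Lehel on covering point sets by boxes [1]. Every discarded effect then lies between two retained effects. If neither could replace it, the target would contain an isolated point of a long arithmetic progression. This step is in the spirit of representative families [9] and approximate Pareto sets [17], and it needs no decomposition of $S$.

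From [20] we adapt the acceleration of cycles, the contraction of short VASS paths, the subset sum gadget, and the testing of disequalities by small moduli. The $\mathsf{EXPSPACE}$ bound adapts Rackoff's induction [18].

## II. Preliminaries

Fix a dimension $d$ and disjoint sets $\mathsf N,\mathsf V\subseteq[1,d]$ of *natural counters* and *VASS counters*. The other counters are *integer counters*. Put
$$\mathbb D=\{x\in\mathbb Z^d : x_i\ge0\text{ for all }i\in\mathsf N\cup\mathsf V\}.$$
A *weight* is a vector in $\mathbb Z^d$ that is non-negative on $\mathsf N$. If $|\mathsf V|=1$, then $h(x)$ denotes the VASS coordinate of $x$. If $\mathsf V=\emptyset$, we set $h(x)=0$.

An *automaton* $\mathcal A$ has finitely many states, an initial state $q_0$, a final state $q_1$, and transitions labelled by weights in binary. The *effect* of a path is the sum of its weights. A *run* is a path from $q_0$ all of whose prefixes have effect in $\mathbb D$. The automaton *reaches* $x$ if a run ending in $q_1$ has effect $x$.

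For a fixed semilinear (equivalently, Presburger-definable) set $S\subseteq\mathbb Z^p\times\mathbb D$, write $S[t]=\{x:(t,x)\in S\}$. The problem $\mathrm{Reach}(S)$ is:

> **Given.** An automaton $\mathcal A$ and $t\in\mathbb Z^p$ in binary.
>
> **Question.** Does $\mathcal A$ reach a vector in $S[t]$?

When $\mathsf V=[1,d]$, we also consider $\mathrm{Reach}^*(S)$. Here the input automaton has any number $e\ge d$ of counters, all of them VASS counters, and the target is $S[t]\times\mathbb N^{e-d}$.

The problem *shortest path* asks whether two given vertices of a directed graph with binary lengths in $\mathbb N$ have distance at most a given $b$. Reductions are in logspace unless stated otherwise; completeness for fast-growing classes is meant as in [19]. Circuits are logspace-uniform. We use that $\mathsf{AC}^1$ contains logspace and that binary addition and comparison are in $\mathsf{AC}^0$. By quantifier elimination, a fixed Presburger formula can be evaluated in logspace.

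## III. Main results

### A. At most one VASS counter

Let $|\mathsf V|\le1$. For $v\in\mathbb Z^d$ and $n\ge1$, say that $(v,n)$ *fits* $x$ if $n|v_i|\le x_i$ for all $i\in\mathsf N$. Define the *window*
$$\mathrm{Win}(v,n)=\{k\in[-n,n]: k\,h(v)\ge0\}.$$
The *line density* of $S$ is
$$D(S)=\inf\frac{|\{k\in \mathrm{Win}(v,n):x+kv\in S[t]\}|}{|\mathrm{Win}(v,n)|},$$
where the infimum is over all $t$, all $x\in S[t]$, and all $(v,n)$ that fit $x$. We set $D(\emptyset)=1$. For a single integer or natural counter, this is the local or local$^+$ density of [20], respectively.

**Theorem III.1.** *Let $|\mathsf V|\le1$ and let $S\subseteq\mathbb Z^p\times\mathbb D$ be semilinear.*

1. *If $D(S)>0$, then $\mathrm{Reach}(S)$ is in $\mathsf{AC}^1$.*
2. *If $D(S)=0$, then $\mathrm{Reach}(S)$ is $\mathsf{NP}$-complete.*

**Example.** Take $S=\{x:x_1\le x_2\le2x_1\}$ with two natural counters, and let $(v,n)$ fit $x\in S$. The slacks $x_2-x_1$ and $2x_1-x_2$ sum to $x_1$, and a step by $\pm v$ changes each by at most $4x_1/n$. If we walk in a direction in which the smaller slack does not decrease, we stay in $S$ for $\lfloor n/8\rfloor$ steps. Thus $D(S)\ge1/16$, and the open case from [20] is in $\mathsf{AC}^1$. With two integer counters, $x=0$ and $v=(1,-1)$ show that the same target is $\mathsf{NP}$-complete.

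**Example.** Take a VASS counter $c$ and an integer counter $z$. The target "$z\ge0$" is $\mathsf{NP}$-complete, again by $x=0$ and $v=(1,-1)$. The target "$c\ge1$ or $z\ge0$" has density at least $1/2$ and is in $\mathsf{AC}^1$.

### B. The tractable side

For $\mathsf V=\emptyset$, define the *one-sided density* $D^\to(S)$ like $D(S)$, but with the window $[0,n]$.

**Theorem III.2.** *Let $S\subseteq\mathbb Z^p\times\mathbb D$ be semilinear and non-empty.*

1. *If $\mathsf V=\emptyset$ and $D^\to(S)>0$, then $\mathrm{Reach}(S)$ is $\mathsf{NL}$-complete.*
2. *In all other cases, shortest path reduces to $\mathrm{Reach}(S)$.*

So in case 2, improving our $\mathsf{AC}^1$ bound for even one target would improve it for shortest path, which is a long-standing open problem (see [20]). Case 1 includes "$x_1\ne t_1$ and $x_2\ne t_2$" over integer counters.

### C. Several VASS counters

**Proposition III.3.** *If $|\mathsf V|\ge2$ and $S\neq\emptyset$, then $\mathrm{Reach}(S)$ is $\mathsf{PSPACE}$-hard.*

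Now let $\mathsf V=[1,d]$. An *escape ray* of $S$ consists of $t$, a point $x\in S[t]$, and $v\in\mathbb N^d$ such that $x+kv\notin S[t]$ for all $k\ge1$.

**Theorem III.4.** *Let $S\subseteq\mathbb Z^p\times\mathbb N^d$ be semilinear and non-empty.*

1. *If $S$ has no escape ray, then $\mathrm{Reach}^*(S)$ is $\mathsf{EXPSPACE}$-complete. If moreover $d\ge2$, then $\mathrm{Reach}(S)$ is $\mathsf{PSPACE}$-complete.*
2. *If $S$ has an escape ray, then $\mathrm{Reach}^*(S)$ is Ackermann-complete.*

**Example.** The target $x_1\ge x_2$ has an escape ray, and $x_1\ne x_2$ has none. The target $\{0\}\cup[t,\infty)$ has none either, although its line density is zero. It is therefore as hard as reachability with one counter, but only as hard as coverability with arbitrarily many.

The extra counters in $\mathrm{Reach}^*$ are necessary for a dichotomy.

**Proposition III.5.** *For $1\le k\le d$ there is a semilinear $S_k\subseteq\mathbb N^d$ such that $\mathrm{Reach}(S_k)$ is equivalent to reachability in $k$-dimensional VASS under elementary reductions.*

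For $k\ge3$, VASS reachability is in $\mathsf F_k$ in dimension $k$ [10] and $\mathsf F_k$-hard in dimension $2k+3$ [5]. These classes form a strict hierarchy [19]. Hence the number of inequivalent problems $\mathrm{Reach}(S)$ in dimension $d$ grows without bound.

**Theorem III.6.** *Given a Presburger formula for $S$, it is decidable whether $D(S)>0$, whether $D^\to(S)>0$, and whether $S$ has an escape ray.*

## IV. General techniques

**Types.** Quantifier elimination yields a modulus $B\ge1$ and forms
$$\varphi_j(t,x)=f_j(x)+g_j(t),\qquad j\in[1,m],$$
with $f_j$ linear, $g_j$ affine, and integer coefficients. For fixed $t$, membership of $x\in\mathbb Z^d$ in $S[t]$ depends only on its *type*: the residue of $x$ modulo $B$ and the signs, in $\{-1,0,1\}$, of all $\varphi_j(t,x)$. By adding forms, we assume $\varphi_j(t,x)=x_j$ for $j\in[1,d]$.

**Needles.** Let $|\mathsf V|\le1$ and $n\ge2$. At a point $(t,x)$, the form $j$ is

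- *$n$-slow* along $v$ if $n|f_j(v)|\le|\varphi_j(t,x)|$;
- *fast* along $v$ if $|f_j(v)|>|\varphi_j(t,x)|$.

We call $v$ *$n$-clean* at $(t,x)$ if $v\in B\mathbb Z^d$, every form is $n$-slow or fast, and all forms $j\in\mathsf N$ are $n$-slow. Suppose this holds and $0<|k|<n$. At $x+kv$, slow forms have the same sign as at $x$, and fast forms have the sign of $kf_j(v)$. Hence
$$x+kv\ \text{ has the same type as }\ x+\operatorname{sgn}(k)\,v. \tag{1}$$

An *$n$-needle* is a triple $(t,x,v)$ such that $x\in S[t]$, the vector $v$ is $n$-clean at $(t,x)$, and $x+\varepsilon v\notin S[t]$ for each $\varepsilon\in\{1,-1\}$ with $\varepsilon h(v)\ge0$. For $\mathsf V=\emptyset$, a *one-sided $n$-needle* is defined in the same way with $\varepsilon=1$ only.

**Lemma IV.1.** *$D(S)=0$ if and only if $n$-needles exist for all $n\ge2$. The same holds for $D^\to$ and one-sided needles.*

*Proof.* The argument is the same in both versions. Given an $n$-needle, $(v,n-1)$ fits $x$. Its window has at least $n$ elements, and by (1) only $k=0$ hits $S[t]$. So the density is at most $1/n$.

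Conversely, suppose there is no $n$-needle, and put $L=Bn^{m+1}$. Let $x\in S[t]$ and let $(v,L)$ fit $x$. For $k>0$, form $j$ is neither slow nor fast along $kv$ exactly when
$$k|f_j(v)|\le|\varphi_j(t,x)|<nk|f_j(v)|.$$
This holds for at most one $k\in\{B,Bn,\dots,Bn^m\}$. Thus one of these $m+1$ multiples $kv$ is $n$-clean. As it does not form a needle, some non-zero $k'$ in the window of $(v,L)$ has $x+k'v\in S[t]$.

Now let $(v,N)$ fit $x$. Apply the previous paragraph to $iv$ for each $1\le i\le N/L$. We obtain non-zero hits $k_ii$ in the window of $(v,N)$, with $|k_i|\le L$. Each hit arises from at most $L$ values of $i$. Including $0$, there are at least $1+\lfloor N/L\rfloor/L\ge(N+1)/L^2$ hits. The density is therefore at least $1/(2L^2)$. ∎

**Lemma IV.2.** *From $S$ one can compute $n_0\ge 2$ with the following property. If an $n_0$-needle exists, then an $n$-needle exists for every $n\ge2$ and, for fixed $S$, can be computed in logspace from $n$ in binary. The same holds for one-sided needles.*

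*Proof.* Consider the triples $(t,x,v)$ with $x\in S[t]$, $v\in B\mathbb Z^d$, and $x+\varepsilon v\notin S[t]$ for the relevant signs $\varepsilon$. Extend each triple by the coordinates
$$\beta_j=|\varphi_j(t,x)|,\qquad \alpha_j=\begin{cases}0&\text{if $j\notin\mathsf N$ and $j$ is fast,}\\ |f_j(v)|&\text{otherwise.}\end{cases}$$
The triple is an $n$-needle exactly when $n\alpha_j\le\beta_j$ for all $j$.

The set of extended triples is Presburger-definable. It is thus effectively a finite union of linear sets $\{\sum_{i=0}^r\lambda_ip_i:\lambda_0=1,\ \lambda_i\in\mathbb N\}$ [12]. All coordinates $\alpha_j(p_i)$ and $\beta_j(p_i)$ are non-negative. Choose $n_0\ge2$ greater than all sums $\sum_i\alpha_j(p_i)$ and $\sum_i\beta_j(p_i)$ in all these linear sets.

Suppose $\sum_i\lambda_ip_i$ gives an $n_0$-needle. Discard the indices with $\lambda_i=0$ and put $e_i=|\{i':\lambda_{i'}<\lambda_i\}|$, so that $e_0=0$. Given $n$, let $N$ be the least power of two with $N\ge n_0n$. The vector $y=\sum_iN^{e_i}p_i$ lies in the same linear set and is computable in logspace.

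Fix $j$ with $\alpha_j(y)>0$. Among the indices with $\alpha_j(p_i)>0$, choose $i$ with $\lambda_i$ maximal. The original needle has $\beta_j\ge n_0\lambda_i$. By the choice of $n_0$, some $i'$ has $\beta_j(p_{i'})>0$ and $\lambda_{i'}>\lambda_i$. Consequently,
$$n\,\alpha_j(y)\le nn_0N^{e_i}\le N^{e_{i'}}\le\beta_j(y).$$
So $y$ gives an $n$-needle. ∎

**Avoiding the zeros of a polynomial.** The next lemma allows any number of counters and any starting configuration, that is, any state and counter values in $\mathbb D$.

**Lemma IV.3.** *Let $\mathcal A$ have $s$ states, $e$ VASS counters, and weight entries of absolute value at most $W\ge1$. Let $P$ be a polynomial of degree at most $\Delta$ in the counter values. Suppose that from some configuration, $\mathcal A$ can arrive in $q_1$ with $P\ne0$. Then it can do so in fewer than $(2W(\Delta+1)s)^{(e+1)!}$ steps, and in fewer than $(\Delta+1)s$ steps if $e=0$.*

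*Proof.* For a set $I$ of VASS counters, an *$I$-witness* is a path that keeps the counters in $I$ non-negative and ends in $q_1$ with $P\ne0$. The other counters may be negative, also at the start. Put
$$\ell_0=(\Delta+1)s,\qquad \ell_i=\ell_0(W\ell_{i-1})^i+\ell_{i-1}.$$
We show by induction on $i=|I|$ that a shortest $I$-witness, from any start, has at most $\ell_i$ configurations.

Such a witness visits each combination of a state and values on $I$ at most $\Delta+1$ times. Otherwise it has $\Delta+1$ disjoint factors, with effects $c_0,\dots,c_\Delta$, any subset of which can be deleted without making a counter in $I$ negative. Let $z$ be its final vector. Differences of order $\Delta+1$ annihilate $P$, so
$$\sum_{J\subseteq[0,\Delta]}(-1)^{|J|}P\Big(z-\sum_{j\in J}c_j\Big)=0 .$$
The term for $J=\emptyset$ is non-zero, so another term is non-zero too. This gives a shorter witness, a contradiction. The case $i=0$ follows.

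Let $i>0$. At most $\ell_0(W\ell_{i-1})^i$ configurations occur before the first one in which some counter $j\in I$ is at least $W\ell_{i-1}$. If that configuration exists, induction gives an $(I\setminus\{j\})$-witness from it with at most $\ell_{i-1}$ configurations. This is too short to make counter $j$ negative, so it is an $I$-witness. The induction is complete.

Finally, $W\ell_i\le 2W\ell_0(W\ell_{i-1})^i$ implies $W\ell_e\le(2W\ell_0)^{(e+1)!}$. ∎

**State reachability.** Several lower bounds come from the following observation.

**Lemma IV.4.** *Let $S\ne\emptyset$. Then state reachability in $|\mathsf V|$-dimensional VASS reduces to $\mathrm{Reach}(S)$. For $\mathsf V=[1,d]$, state reachability in VASS of arbitrary dimension reduces to $\mathrm{Reach}^*(S)$.*

*Proof.* Fix $(t,x)\in S$. From the state in question, go to a new state whose loops decrement the VASS counters. From there, add $x$ and enter a new final state. If the state in question is reachable, the new automaton reaches $x$. Otherwise it reaches nothing. ∎

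## V. At most one VASS counter

Throughout this section, $|\mathsf V|\le1$.

### A. Making runs short

**Proposition V.1.** *From $\mathcal A$ and $t$, one can compute in logspace an automaton $\mathcal B$ that reaches the same vectors as $\mathcal A$. Moreover, if $\mathcal B$ reaches $S[t]$, it does so by a run of polynomial length.*

The proof, given in the Appendix, combines the acceleration from [20] with a normal form for runs similar to the one in [2]. The proposition shows in particular that $\mathrm{Reach}(S)$ is in $\mathsf{NP}$.

### B. Small representative sets

We use the following theorem of Bárány and Lehel [1]; see [16] for better constants. *For every $r$ there is a constant $g(r)$ such that each finite $X\subseteq\mathbb R^r$ has a subset $Y$ with $|Y|\le g(r)$ for which every point of $X$ lies in the closed axis-parallel box spanned by two points of $Y$.* We need a version that also controls ties.

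Let $A$ be a finite set and $\rho\colon A\to\mathbb Z^r$. A subset $F\subseteq A$ is a *frame* for $\rho$ if for each $a\in A$ there are $b,c\in F$ with
$$\operatorname{sgn}(\rho_j(b)-\rho_j(a))=-\operatorname{sgn}(\rho_j(c)-\rho_j(a))\quad\text{for all }j. \tag{2}$$

**Lemma V.2.** *There is always a frame of size at most $g(2r)$.*

*Proof.* Choose an injection $\iota\colon A\to(0,\frac12)$. Embed $A$ in $\mathbb R^{2r}$ using the coordinates $\rho_j+\iota$ and $\rho_j-\iota$, each of which is injective. Let $F$ be the subset given by the theorem. If $a\in F$, take $b=c=a$. Otherwise, some $b,c\in F$ lie strictly on opposite sides of $a$ in all $2r$ coordinates.

Consider the two coordinates belonging to $j$. If $\rho_j(b)=\rho_j(a)$, then $b$ is above $a$ in one of them and below $a$ in the other. If not, $b$ is on the same side in both, and this side is given by the sign of $\rho_j(b)-\rho_j(a)$. The same holds for $c$, and (2) follows. ∎

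Let $A$ be a finite set of weights. A subset $A'\subseteq A$ *represents* $A$ if the following holds for all $t$, all $a\in A$, and all weights $y$: whenever $a+y\in S[t]$, some $a'\in A'$ satisfies
$$a'+y\in S[t]\quad\text{and}\quad h(a')\ge h(a).$$
In circuits, a set is a list of slots. Each slot is blank or holds a weight together with its residue modulo $B$.

**Proposition V.3.** *Let $D(S)>0$. Every set $A$ of weights with $\ell$-bit entries is represented by a subset of size $O(\ell^m)$. Such a subset can be computed, as a list of $O(\ell^m)$ slots, by constant-depth circuits of size polynomial in $\ell$ and the number of input slots.*

*Proof.* By Lemma IV.1, we can fix $n\ge2$ for which there is no $n$-needle. Fix a power of two $K>2n$.

*Construction.* For a *scale* $e\in\mathbb N^m$, define $\rho\colon A\to\mathbb Z^{m+1}$ by
$$\rho_0(a)=h(a),\qquad \rho_j(a)=\lfloor f_j(a)/2^{e_j}\rfloor\quad(j\in[1,m]).$$
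Consider only those $a\in A$ with $\rho_j(a)<K$ for all $j\in\mathsf N$. Split them into *classes* according to $a\bmod B$ and $(\rho_1(a),\dots,\rho_m(a))\bmod K$. In each class, choose a frame for $\rho$ of size at most $g(2m+2)$.

For some $\ell'=\ell+O(1)$, all $|f_j(a)|$ are below $2^{\ell'}$. Then every $e_j\ge\ell'$ gives the same map $\rho_j$ on $A$, so it suffices to use the scales in $[0,\ell']^m$. Let $A'$ be the union of their frames. Each scale has constantly many classes, so $|A'|=O(\ell^m)$.

*Correctness.* Let $x=a+y\in S[t]$. For each $j$, choose $e_j\ge0$ maximal with $n(2^{e_j}-1)\le|\varphi_j(t,x)|$. Then
$$n(2^{e_j}-1)\le|\varphi_j(t,x)|<2n\cdot2^{e_j}. \tag{3}$$
For $j\in\mathsf N$ we have $0\le a_j\le x_j$, so $\rho_j(a)<K$ by (3). Thus $a$ belongs to a class for this scale.

Let $b$ be any member of that class, and let $j\in[1,m]$.

- If $\rho_j(b)=\rho_j(a)$, then $|f_j(b-a)|\le2^{e_j}-1$. By (3), form $j$ is $n$-slow along $b-a$.
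- Otherwise $|\rho_j(b)-\rho_j(a)|\ge K$, so $|f_j(b-a)|>(K-1)2^{e_j}$. By (3), form $j$ is fast along $b-a$. Also, $f_j(b-a)$ has the sign of $\rho_j(b)-\rho_j(a)$.

For $j\in\mathsf N$ the first case applies, because both values lie in $[0,K-1]$ and are congruent modulo $K$. Hence $b-a$ is $n$-clean at $(t,x)$.

Now take $b,c$ in the frame of this class satisfying (2), and put $u=b-a$ and $u'=c-a$. The same forms are slow along $u$ and along $u'$. On all other forms, $f_j(u)$ and $f_j(u')$ have opposite signs. Therefore $x-u$ and $x+u'$ have the same type.

Since $(t,x,u)$ is not an $n$-needle, one of two cases occurs.

- $h(u)\ge0$ and $x+u\in S[t]$. Then $a'=b$ works.
- $h(u)\le0$ and $x-u\in S[t]$. Then $x+u'\in S[t]$, and (2) for $j=0$ gives $h(u')\ge0$. So $a'=c$ works.

*Circuits.* Treat all scales and classes in parallel. Each $f_j(a)$ takes constantly many additions and subtractions. In two's complement, rounding and reduction modulo $K$ just select bits. Residues modulo $B$ are supplied with the input.

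There are polynomially many $g(2m+2)$-tuples of slots. The statement that a tuple is a frame of a given class quantifies over slots and compares numbers, so it can be tested in constant depth. For each class we output the first tuple that passes the test, or blanks if the class is empty. ∎

### C. The algorithm

*Proof of Theorem III.1(1).* In logspace, compute $\mathcal B$ from Proposition V.1 and the residues of its weights. Let $L$ be the polynomial bound on the run length. We then repeat the following round.

1. For all transitions $q\xrightarrow{a}q'\xrightarrow{b}q''$ with $h(a)\ge0$ or $h(b)\le0$, add the transition $q\xrightarrow{a+b}q''$.
2. For each pair of states, replace the set of weights between them by the subset from Proposition V.3.

A round creates no new reachable vector. Indeed, in step 1 the omitted value of the VASS counter is at least the value before it or the value after it. Step 2 only deletes transitions.

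Suppose that before a round, a run of length $k$ reaches $S[t]$. Take $\lfloor k/3\rfloor$ disjoint blocks of three consecutive transitions. In a block with weights $a,b,c$, step 1 can merge $a,b$ if $h(b)\le0$, and it can merge $b,c$ otherwise. This gives a run with the same effect and of length $k'=k-\lfloor k/3\rfloor$.

Next, replace the transitions of this run one at a time by transitions that survive step 2. For this, apply the definition of representation with $y$ the sum of all other current weights. Each replacement keeps the effect in $S[t]$ and lowers no value of the VASS counter. So after the round, a run of length $k'$ reaches $S[t]$.

We have $k'-2\le\frac23(k-2)$. After $R=O(\log L)$ rounds, the instance is therefore positive if and only if a run of length at most two reaches $S[t]$. This can be checked in logspace.

Each round adds at most one bit to the weights, so one polynomial bound $\ell$ on their bit length serves for all rounds. After each round, every pair of states has $O(\ell^m)$ slots. The residue of a sum is obtained from the residues of its summands. Hence all $R$ rounds have constant depth and a common polynomial size bound. ∎

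### D. NP-hardness

*Proof of Theorem III.1(2).* Membership in $\mathsf{NP}$ follows from Proposition V.1. For hardness, consider a layered graph in which all source-to-sink paths have $r$ edges, with edge lengths in $[0,W]$, and a number $b\in\mathbb N$. Deciding whether such a path has total length exactly $b$ is $\mathsf{NP}$-hard, since it includes subset sum.

Put $n=rW+b+2$ and compute an $n$-needle $(t,x,v)$ by Lemmas IV.1 and IV.2. Replacing $v$ by $-v$ if necessary, assume $h(v)\ge0$. Let $\bar v_i=|v_i|$ for $i\in\mathsf N$, and $\bar v_i=0$ otherwise.

Give each edge of length $w$ the weight $W\bar v+wv$. After the sink, append two transitions with weights
$$b(\bar v-v)\qquad\text{and}\qquad x-(rW+b)\bar v .$$
All these vectors are non-negative on $\mathsf N$. For the last one, this holds because $n|v_i|\le x_i$ for $i\in\mathsf N$.

A path of total length $b+k$ in the graph yields the effect $x+kv$, where $|k|<n$. The VASS counter does not decrease within the graph, then takes the value $kh(v)$, and finally grows by $h(x)\ge0$. Thus the path yields a run exactly when $kh(v)\ge0$. By (1), such a run ends in $S[t]$ exactly when $k=0$. ∎

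## VI. The tractable side

We show that a target of positive one-sided density is essentially described by boundedly many disequalities.

**Lemma VI.1.** *Let $\mathsf V=\emptyset$ and $D^\to(S)>0$. There is a constant $H$ such that $x\in S[t]$ implies $x'\in S[t]$ for every $x'\in\mathbb D$ satisfying:*

- *$x'\equiv x\pmod B$;*
- *$\min(x_i',H)=\min(x_i,H)$ for all $i\in\mathsf N$;*
- *for each $j$, either $\varphi_j(t,x')=\varphi_j(t,x)$ or $|\varphi_j(t,x')|>H$.*

*Proof.* Fix $L\ge1$ with $1/(L+1)<D^\to(S)$. Then:
$$\text{if $y\in S[t]$ and $(v,L)$ fits $y$, then $y+kv\in S[t]$ for some $k\in[1,L]$.} \tag{4}$$
For every $J\subseteq[1,m]$, fix a basis of the lattice $\Lambda_J=\{v\in B\mathbb Z^d:f_j(v)=0\text{ for }j\in J\}$. We take $H$ sufficiently large in terms of $L$, the forms $f_j$, and these finitely many bases.

Given $x$ and $x'$, let $J=\{j:f_j(x)=f_j(x')\}$, so that $x-x'\in\Lambda_J$. Let $b_1,\dots,b_r$ be the chosen basis, and put $C=\{\sum_ik_ib_i:k_i\in[-L,L]\}$. Suppose $x'\notin S[t]$. For large $H$, all points of $x'+C$ have the type of $x'$, so this set misses $S[t]$.

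Walk from $x'$ to $x$ in steps $\pm b_i$, staying within bounded distance of the segment between them. A natural coordinate in $J$ vanishes on all $b_i$. A natural coordinate outside $J$ is at least $H$ at both ends of the segment, and hence along it. So for large $H$ and every $z$ on the walk, each pair $(\pm b_i,L)$ fits every point of $(z+C)\cap S[t]$.

Consider a step from $z$ to $z+b$, and assume that $z+C$ misses $S[t]$. If $y\in(z+b+C)\setminus(z+C)$, then $y-b,\dots,y-Lb\in z+C$. By (4), $y\notin S[t]$. Thus $z+b+C$ misses $S[t]$ too. At the end of the walk we obtain $x\notin S[t]$, a contradiction. ∎

*Proof of Theorem III.2.* (1) Hardness follows from Lemma IV.4. For the upper bound, define the *profile* of $x$ to consist of $x\bmod B$, the values $\min(x_i,H)$ for $i\in\mathsf N$, and the sets $E_j=[-H,H]\setminus\{\varphi_j(t,x)\}$. There are constantly many profiles. Guess one and check that it occurs in $S[t]$; this is a fixed Presburger condition on $t$.

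Track residues and truncated natural counters in the states, and require the guessed values at the end. Put
$$P(z)=\prod_{j=1}^m\ \prod_{c\in E_j}(\varphi_j(t,z)-c).$$
By Lemma VI.1, the instance is positive if and only if, for some guess, the new automaton reaches a vector $z$ with $P(z)\ne0$.

The degree of $P$ is bounded, so by Lemma IV.3 a run of polynomial length suffices. Then $P(z)$ has polynomially many bits, and so it is non-zero modulo some number $\mu$ with logarithmically many bits. Guess $\mu$ and the run, keep the counters modulo $\mu$, and accept if $P(z)\not\equiv0\pmod\mu$. This is an $\mathsf{NL}$ algorithm.

(2) If $\mathsf V\ne\emptyset$, load $b$ into a VASS counter, let each edge subtract its length, and apply Lemma IV.4.

Otherwise, $D^\to(S)=0$. Add a loop of length zero at the destination and unfold the graph into as many layers as it has vertices. Append layers that offer the choice between lengths $0$ and $2^i$, for $0\le i\le\log_2(b+1)$. If the distance is at most $b$, some path now has length exactly $b$. If not, all paths are longer than $b$.

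Apply the construction of Section V-D with a one-sided needle. In the first case the automaton reaches $x\in S[t]$. In the second it only reaches vectors $x+kv$ with $0<k<n$, and these lie outside $S[t]$ by (1). ∎

## VII. Several VASS counters

State reachability in binary two-dimensional VASS is $\mathsf{PSPACE}$-hard [3], [8], so Lemma IV.4 proves Proposition III.3. For the rest of this section, $\mathsf V=[1,d]$.

### A. Targets without escape rays

**Lemma VII.1.** *Suppose $S$ has no escape ray, and let $G=1+\max_j|g_j(t)|$. There is $H=O(G)$ such that $x\in S[t]$ implies $x'\in S[t]$ for every $x'\in\mathbb N^d$ satisfying:*

- *$x'\equiv x\pmod B$;*
- *for each $j$, either $f_j(x')=f_j(x)$ or $|f_j(x')|>H$.*

*Proof.* For $J\subseteq[1,m]$, compose the map $(f_j)_{j\in J}$ with a linear right inverse defined on its image. This gives $\pi_J\colon\mathbb Q^d\to\mathbb Q^d$ with $f_j(\pi_Jz)=f_j(z)$ for $j\in J$. For some integer constant $\kappa\ge2$, we have
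$$|f_i(\pi_Jz)|\le\kappa\max_{j\in J}|f_j(z)|\qquad\text{for all }i,J,z,$$
where the empty maximum is zero. Put $H=\kappa^mG$.

One of the $m+1$ intervals $(\kappa^iG,\kappa^{i+1}G]$, $i\in[0,m]$, contains none of the values $|f_j(x')|$. Call it $(R,\kappa R]$, and let $J=\{j:|f_j(x')|\le R\}$. Since $R\le H$, we have $f_j(x')=f_j(x)$ for $j\in J$.

Put $v=x'-\pi_Jx'$. For $j\in J$ we have $f_j(v)=0$. For $j\notin J$, the number $f_j(v)$ has the non-zero sign of $f_j(x')$. This is also the sign of $\varphi_j(t,x')$, because $|f_j(x')|>G$. As the coordinates are among the forms, $v\ge0$. After scaling, we may assume $v\in B\mathbb N^d$.

For all large $k$, the point $x+kv$ now has the type of $x'$. If $x'\notin S[t]$, the last point $x+kv$ in $S[t]$ starts an escape ray, a contradiction. ∎

*Proof of Theorem III.4(1).* Suppose the automaton reaches a vector whose first $d$ entries form $x\in S[t]$. Put
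$$P(z)=\prod_{j=1}^m\ \prod_{c\in[-H,H]\setminus\{f_j(x)\}}(f_j(z)-c).$$
Then $P(x)\ne0$, and the degree of $P$ is at most exponential in the input size. Track the first $d$ counters modulo $B$ in the states, and require the residue of $x$ at the end.

Lemma IV.3 gives a run of the resulting automaton that ends with $P\ne0$. Its length is at most doubly exponential, and at most exponential if the number of counters is fixed. By Lemma VII.1, it ends in the target. It thus suffices to guess a run of this length step by step and to test its final vector. Savitch's theorem gives both upper bounds.

The lower bounds follow from Lemma IV.4 with Lipton's $\mathsf{EXPSPACE}$-hardness of state reachability [15], and from Proposition III.3. ∎

### B. Targets with escape rays

*Proof of Theorem III.4(2).* Deciding whether a VASS reaches the zero vector is Ackermann-complete [6], [13], [14]. Fix an escape ray $(t,x,v)$. Given a VASS, add $d$ new counters in front, and let a transition of weight $w$ change them by $(\sum_iw_i)v$. When the old counters hold $y$, the new ones hold $(\sum_iy_i)v\ge0$, so they block no run. A new last transition adds $x$ to them. The result lies in $S[t]$ exactly when $y=0$.

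For the upper bound, compute in elementary time a representation of $S[t]\times\mathbb N^{e-d}$ as a union of linear sets. Their bases and periods are non-negative. At the final state, let the automaton choose a linear set, subtract its periods arbitrarily often, and subtract its base. Then ask for the zero vector. ∎

*Proof of Proposition III.5.* Let
$$S_k=\{0\}\cup\{x\in\mathbb N^d:x_i\ge1\text{ for some }i>k\}.$$
For automata that leave the counters $i>k$ untouched, $\mathrm{Reach}(S_k)$ is reachability of zero in dimension $k$.

Conversely, first use Lemma IV.3 with $P=\sum_{i>k}x_i$ to decide whether the second part of $S_k$ is reached. Suppose it is not, and let $\ell$ be the bound of Lemma IV.3 for $P=1$. On a run to $q_1$, no counter $i>k$ can exceed $W\ell$. Otherwise we could finish in fewer than $\ell$ further steps and leave this counter positive. So these counters can be stored in the states at exponential cost, which yields an instance of reachability in dimension $k$. ∎

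### C. Decidability

*Proof of Theorem III.6.* By Lemmas IV.1 and IV.2, each density is zero exactly when an $n_0$-needle of the corresponding kind exists. For the computed number $n_0$, this is a Presburger sentence.

An escape ray exists if and only if there are $t$, $x\in S[t]$, and $v\in B\mathbb N^d$ such that $x+v\notin S[t]$ and every form is fast or has $f_j(v)=0$. Indeed, under these conditions all $x+kv$ with $k\ge1$ have the same type. Conversely, multiplying the direction of an escape ray by a large multiple of $B$ gives such a vector $v$. This condition is again a Presburger sentence. ∎

## VIII. Conclusion

Assuming $\mathsf P\ne\mathsf{NP}$, a non-empty semilinear target admits a polynomial-time algorithm exactly when there is at most one VASS counter and its line density is positive. In that case the problem is in $\mathsf{AC}^1$.

Two finer questions remain open. First, we do not know whether all tractable targets reduce to shortest path, which would complement Theorem III.2. Second, we have not determined the exact complexity of every target for a fixed number of at least two VASS counters. By Proposition III.5, such a classification must involve unboundedly many classes as the dimension grows.

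## Appendix: Proof of Proposition V.1

Let $\mathcal A$ have $s$ states. Natural counters never block a path, so only $h$ needs attention. We apply $h$ to paths via their effects.

Call a cycle *rising* if all its prefixes have $h\ge0$, and *falling* if all its suffixes have $h\le0$. Rotate a cycle $\gamma$ so that it starts just after a prefix that minimizes $h$. The result is rising if $h(\gamma)\ge0$, and falling if $h(\gamma)<0$. A *bundle* is a sequence of simple cycles at one state that are all rising or all falling. Along a bundle, the VASS counter attains its minimum at one of the two ends.

**Moving cycles.** Take a run that reaches $x\in S[t]$, and mark the first and last visit to each state. The at most $2s$ marks cut the run into segments. At each mark, place a rising bundle and a falling bundle, both initially empty.

As long as a segment contains a simple cycle $\gamma$, delete it. Every state of $\gamma$ has its first mark no later than the start of this segment, and its last mark no earlier than the end. We reinsert $\gamma$ as follows.

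- If $h(\gamma)\ge0$, add a rising rotation of $\gamma$ to the rising bundle at the first mark of its starting state. The counter values between the insertion and the deletion grow by $h(\gamma)$. The inserted cycle never goes below its initial value.
- If $h(\gamma)<0$, add a falling rotation of $\gamma$ to the falling bundle at the last mark of its starting state. The values between the deletion and the insertion grow by $-h(\gamma)$. The inserted cycle ends at the old value of the insertion point and never goes below it.

In both cases we obtain a run with the same effect. Eventually, the run consists of at most $2s^2$ single transitions and at most $4s$ bundles.

**Compressing bundles.** Eisenbrand and Shmonin [7] show the following. If $X\subseteq\mathbb Z^d$ has entries of absolute value at most $M\ge1$, then every non-negative integer combination of $X$ is such a combination of at most $2d\log_2(4dM)$ elements of $X$. Hence each bundle can be replaced by a bundle $\gamma_1^{k_1}\cdots\gamma_r^{k_r}$ of the same kind and effect, with $r$ polynomial.

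Fix these cycles and regard all exponents as unknowns in $\mathbb N$. Require that $h\ge0$ after every bundle and every single transition, and that the total effect has the type of $x$. With extra unknowns for the congruences, this is a solvable integer linear system of polynomial size. Every solution describes a run into $S[t]$. By [11], there is a solution with all exponents below $2^E$, where $E$ is a fixed polynomial in the input size.

Writing the exponents in binary, we obtain a run into $S[t]$ that consists of polynomially many single transitions and powers $\gamma^{2^j}$. Here $j<E$, and each $\gamma$ is a rising or falling simple cycle.

**The automaton $\mathcal B$.** For each state $q$ and each $j<E$, add to $\mathcal A$ a copy of $\mathcal A$ with all weights multiplied by $2^j$. Connect $q$ to its counterpart in this copy by zero-weight transitions in both directions. The construction takes logarithmic space.

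Scaling preserves being rising or falling. So each power $\gamma^{2^j}$ above can be replaced by one traversal of $\gamma$ in a copy. This gives a run of $\mathcal B$ into $S[t]$ of polynomial length.

It remains to show that $\mathcal B$ reaches no new vectors. An excursion into a copy follows a cycle $\gamma$ of $\mathcal A$, not necessarily simple, scaled by $N=2^j$. We replace it by $\gamma^N$, which has the same effect. Suppose the excursion starts with VASS value $c$. For each prefix $\alpha$ of $\gamma$ and each $0\le k<N$, the value after $\gamma^k\alpha$ is
$$c+kh(\gamma)+h(\alpha)=\tfrac1N\big(c+Nh(\alpha)\big)+\tfrac kN\big(c+Nh(\gamma)\big)+\tfrac{N-1-k}{N}\,c .$$
This is a convex combination of three values that occur on the excursion, so it is non-negative. Replacing all excursions therefore yields a run of $\mathcal A$. ∎
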